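\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[skip=8pt]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\ktild}{\tilde{k}}
\newcommand{\eps}{\varepsilon}

\title{No guessing required: a short proof for deterministic\\ rent-or-buy on node-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online \emph{rent-or-buy} Steiner forest problem on graphs with node and edge weights. Let $n$ be the number of nodes, $\bar n$ the number of nodes of non-zero weight, and $\ktild$ the number of distinct terminal pairs that arrive. We give:
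\begin{itemize}
\item A short, self-contained proof of the theorem of Borst and Venzin~\cite{BV26} that a \emph{deterministic} polynomial-time algorithm can be $O(\log n\log\bar n)$-competitive, and $O(\log|T|\log\bar n)$-competitive if all pairs come from a known set $T$.
\item As a by-product, a \emph{deterministic} $O(\bar n+\log\ktild)$-competitive algorithm. The previous bound was $O(\bar n\log\ktild)$.
\end{itemize}
The main ingredient is a two-line set cover algorithm which, at a price proportional to the rent already paid, keeps the \emph{load} of every node small. It replaces prize-collecting set cover, together with the online linear programming and rounding theorems behind it. The algorithm never guesses the optimum and never restarts.
\end{abstract}

\section{Introduction}

In the online \emph{Steiner forest} problem, pairs of terminals in a known weighted graph are revealed one at a time, and each pair must be connected before the next one is seen. The \emph{rent-or-buy} version offers two ways to pay for a node or edge of weight $c$. Paying $c$ makes it available to the current pair only, and paying $M\cdot c$ makes it available for good. An algorithm is judged by its \emph{competitive ratio}, which compares its total payment with that of the best solution in hindsight.

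With weights on the nodes, this problem contains three classical online problems: ski rental, edge-weighted Steiner forest, and set cover. Table~\ref{tab:known} lists the known deterministic guarantees.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc}
 & edge-weighted & node-weighted\\ \hline
Buy-only & $\Theta(\log\ktild)$ \cite{IW91,BC97} & $O(\log^2 n)$ \cite{BEV25}\\
Rent-or-buy & $\Theta(\log\ktild)$ \cite{Umb15} & $O(\log n\log\bar n)$ \cite{BV26}
\end{tabular}
\caption{Deterministic competitive ratios for online Steiner forest. The buy-only setting is the case $M=1$, so the bound of~\cite{BV26} applies to it as well.}\label{tab:known}
\end{table}

Awerbuch, Azar and Bartal~\cite{AAB04} showed that a randomized algorithm can pass from the buy-only setting to rent-or-buy at a constant loss. The deterministic counterpart of this reduction squares the ratio~\cite{BCI01}. Umboh~\cite{Umb15} avoided the loss for edge weights by a direct argument. Borst and Venzin~\cite{BV26} then did so for node weights, which improved the ratio from $O(\log^4 n)$ to $O(\log n\log\bar n)$.

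Their proof, the only one we know of, has several layers. An outer procedure guesses the optimum and restarts the algorithm whenever the guess is outgrown, so that only logarithmically many distance scales occur. Inside it, the algorithm generates an instance of online prize-collecting set cover, whose optimum is compared with the rent-or-buy optimum. That instance is solved by combining an online fractional covering algorithm with a deterministic online rounding theorem, both imported from the work of Buchbinder and Naor (see~\cite{BN09}), and by bounding penalties and set costs separately. In this paper we remove the outer procedure and replace the other layers by one short potential argument. No external result is used.

\subsection{Our results}

Throughout, $\bar n$ counts the nodes of non-zero weight; edge weights are unrestricted. Logarithms are in base $2$, and inside $O(\cdot)$ they are understood to be at least $1$. We give a new proof of the main result of~\cite{BV26}.

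\begin{theorem}\label{thm:main}
Online rent-or-buy Steiner forest on node- and edge-weighted graphs admits a deterministic polynomial-time algorithm with competitive ratio $O(\log|T|\log\bar n)$, where $T\subseteq V\times V$ is a set of pairs, given in advance, that contains every request. In particular, $T=V\times V$ gives the ratio $O(\log n\log\bar n)$.
\end{theorem}

The proof shows slightly more. The logarithmic factors multiply only what the optimum spends on \emph{buying}, while its rent is multiplied by a constant.

Replacing our set cover algorithm by a trivial one gives a second result. It improves the ratio $O(\bar n\log\ktild)$ of~\cite{BV26}.

\begin{theorem}\label{thm:linear}
The same problem admits a deterministic polynomial-time algorithm with competitive ratio $O(\bar n+\log\ktild)$, which needs no advance information about the requests.
\end{theorem}

We do not revisit the third result of~\cite{BV26}, which concerns randomized algorithms.

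\subsection{Our techniques}

We keep the outline of the algorithm in~\cite{BV26}. Certain bought nodes are marked, and we call them \emph{hubs}. If both ends of a request are close to hubs, we buy a connection. Otherwise we rent, and leave a \emph{token} at an end that is far from the hubs. The size of the token is proportional to the rent. Tokens pay for new hubs and hubs pay for connections, so the total cost is $O(Y)$, where $Y$ is the total size of all tokens.

To bound $Y$, we charge a token of size $r$ to the first $r$ units of the optimum's path from its terminal. Rented nodes absorb this charge at once. Bought nodes are shared between requests, so hubs must be created in a way that prevents any node from being charged too often. For nodes of weight at most $r$ it suffices to count nearby tokens, as in~\cite{Umb15}. Heavier nodes require set cover. Two ideas shorten the proof.

The first is to ask the set cover algorithm for exactly what the charging needs, which is a bound on the \emph{load} of each set, rather than for a competitive ratio. No auxiliary optimum, linear program or penalty then appears. The algorithm gives each element a potential, and selects a set as soon as the potential of its uncovered elements reaches its cost. This one rule pays for the set and also limits the speed at which the potentials can grow.

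The second is to tie the distance scales to the nodes rather than to the optimum. With $\tau$ possible terminals, a node $v$ takes part in the set cover instance only at scales between $c_v/\tau$ and $c_v$. This instance can be written down in advance, and the weight bought by the optimum enters only in the analysis. This is why no guessing is needed.

\subsection{Related work}

The closest work is~\cite{BV26}. Our hubs correspond to its witness sets, and the separation of light from heavy nodes in the charging argument is also taken from there. Counting nearby rented requests is the witness technique of Umboh~\cite{Umb15}. Paying for extra connections by the components they merge goes back to Berman and Coulston~\cite{BC97}, and discarding very small scales is standard in the edge-weighted setting. Choosing heavy nodes through an auxiliary covering problem was introduced in~\cite{NPS11} and developed in~\cite{HLP17}. Borst, Eli\'a\v{s} and Venzin~\cite{BEV25} showed that one auxiliary instance can serve all scales.

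Our set cover algorithm borrows two ingredients from Alon et al.~\cite{AAABN09} and Buchbinder and Naor~\cite{BN09}: multiplicative weights on the sets, and a steeply growing potential on the uncovered elements. They choose sets by derandomizing randomized rounding, where we use a threshold rule.

Recently, Koutsoutis, Lerner, Levin and Yu~\cite{KLLY26} gave a simple rounding approach to node-weighted Steiner problems, which also recovers the randomized bound of~\cite{BEV25}. Their algorithms are randomized and address the buy-only and prize-collecting settings.

\section{Preliminaries}

We fix the graph notation in Section~\ref{sec:graphs} and the online model in Section~\ref{sec:online}.

\subsection{Graph theory}\label{sec:graphs}

Let $G=(V,E)$ be undirected, with node weights $c_v\ge0$, and write $c(A):=\sum_{v\in A}c_v$. The distance $d(u,v)$ is the least total weight of the \emph{interior} nodes of a path from $u$ to $v$. Thus
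\[
d(u,w)\le d(u,v)+c_v+d(v,w),
\]
and $d$ satisfies the triangle inequality on the nodes of weight zero. We write $G[A]$ for the subgraph induced by $A$. The graph $G/A$ is $G$ with the weights of $A$ set to zero, and $d_{G/A}$ is its distance function. Edge weights are removed in Section~\ref{sec:algo}.

\subsection{Online problems and adversaries}\label{sec:online}

The graph, the parameter $M$ and the set $T$ are given in advance. When a pair $(s,t)\in T$ of distinct nodes arrives, the algorithm may add nodes to its set $A$ of bought nodes, at price $Mc_v$ each. It then rents further nodes, at price $c_v$ each, so that the bought and the rented nodes together contain an $s$--$t$ path. Edges are treated in the same way. Pairs may repeat, and each is assumed to be connected in $G$.

We take $M$ to be a positive integer. Rounding up a real $M\ge1$ changes costs by a factor of at most $2$, and for $M<1$ renting is useless and the problem is a rescaling of the case $M=1$.

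An algorithm is $\gamma$-competitive if its cost $\alg$ is at most $\gamma\cdot\opt$ on every request sequence, where $\opt$ is the offline optimum. For a deterministic algorithm, this includes sequences chosen by an adaptive adversary.

\section{Online set cover with bounded loads}\label{sec:sc}

Consider $m$ sets $S_v$ with costs $c_v>0$, known in advance. Their union $X$ is finite, and each element $e\in X$ has a \emph{size} $r_e>0$. We assume that, for some $\tau\ge1$ and every $v$,
\begin{equation}\label{eq:system}
r_e\le c_v\le\tau r_e\quad\text{for all }e\in S_v,
\qquad\text{and}\qquad
\sum_{e\in S_v}r_e\le2\tau c_v .
\end{equation}
An element is \emph{live} if no selected set contains it. In each step an adversary presents a live element, possibly one it has presented before, and the algorithm may then select some sets. It is not required to cover the element. Counting repetitions, let $Y$ be the total size of the presented elements, and let $\load(v)$ be the total size of those that lie in $S_v$. Put
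\[
\lambda:=\lceil\log 4\tau\rceil,\qquad \alpha:=7\lambda\log 8m,\qquad \eps:=\frac1{7\lambda M}.
\]

The algorithm keeps a weight $x_v$ for each set, initially $1/m$. Define
\[
x(e):=\sum_{v:\,e\in S_v}x_v,\qquad
\phi(e):=r_e\left(\frac{1+x(e)}{4}\right)^{\lambda},\qquad
\Phi(v):=\sum_{\text{live }e\in S_v}\phi(e).
\]
When $e$ is presented, it does the following.
\begin{enumerate}
\item Multiply $x_v$ by $1+\eps r_e/c_v$ for every set $S_v\ni e$.
\item While some set has $\Phi(v)\ge c_v$, select $S_v$.
\end{enumerate}
A selected set has $\Phi(v)=0$ from then on, so no set is selected twice.

\begin{theorem}\label{thm:sc}
At all times,
\begin{enumerate}
\item[(i)] the selected sets have total cost at most $4Y/M$, and
\item[(ii)] $\load(v)\le\alpha Mc_v$ for every $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi_0$ be the initial value of $\phi$. Initially $x(e)\le1$, so $\phi_0(e)\le r_e2^{-\lambda}\le r_e/(4\tau)$. By~\eqref{eq:system},
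\begin{equation}\label{eq:initial}
\sum_{e\in S_v}\phi_0(e)\le c_v/2 .
\end{equation}
Together with step~2, this shows that $\Phi(v)<c_v$ for all $v$ whenever an element $e$ is presented. As $e$ is live, any set $S_v\ni e$ gives $\phi(e)<c_v\le\tau r_e\le2^\lambda r_e$. Hence $x(e)<7$ at that moment.

For (ii), each update of $x_v$ starts from a value below $7$ and multiplies it by at most $1+\eps\le8/7$. So $x_v\le8$ throughout. Since $1+z\ge2^z$ for $z\in[0,1]$, we also have $x_v\ge 2^{\eps\load(v)/c_v}/m$. Comparing the two bounds gives $\load(v)\le(c_v/\eps)\log8m=\alpha Mc_v$.

For (i), consider
\[
\Psi:=\sum_{\text{live }f}\bigl(\phi(f)-\phi_0(f)\bigr),
\]
which starts at zero and is never negative. Suppose that $e$ is presented, and let $\delta_v$ be the increase of $x_v$ in step~1. Using $r_e\le c_v$ for $S_v\ni e$, and $x(e)<7$, we get
\[
\sum_v\delta_v\le\eps\,x(e)\le\frac1\lambda,
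\qquad
\sum_vc_v\delta_v=\eps\,r_e\,x(e)\le\frac{r_e}{\lambda M}.
\]
For any element $f$, the value $x(f)$ grows by $\delta(f):=\sum_{v:\,f\in S_v}\delta_v\le1/\lambda$. So $\phi(f)$ is multiplied by at most $(1+\delta(f))^\lambda\le\exp(\lambda\delta(f))\le1+2\lambda\delta(f)$. With $\phi$ and $\Phi$ evaluated before the update, step~1 therefore raises $\Psi$ by at most
\[
2\lambda\sum_{\text{live }f}\phi(f)\,\delta(f)
=2\lambda\sum_v\delta_v\,\Phi(v)
\le2\lambda\sum_v\delta_vc_v
\le\frac{2r_e}{M}.
\]
On the other hand, by~\eqref{eq:initial}, selecting $S_v$ lowers $\Psi$ by at least $\Phi(v)-c_v/2\ge c_v/2$. Half the cost of the selected sets is thus at most $2Y/M$.
\end{proof}

\section{Rent-or-buy for node-weighted Steiner forest}

We describe the algorithm in Section~\ref{sec:algo} and prove Theorems~\ref{thm:main} and~\ref{thm:linear} in Section~\ref{sec:analysis}.

\subsection{The algorithm}\label{sec:algo}

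\paragraph*{Set-up} Let $\bar V$ be the set of the $\bar n$ nodes of non-zero weight. Subdivide every edge once and move its weight to the new node. Attach a leaf of weight zero to every node that occurs in $T$, and let the leaf replace that node in all requests. Neither step changes the cost of serving the requests. From now on, the \emph{terminals} are these leaves, and $\tau\le2|T|$ is their number. The set $\bar V$ is left unchanged, so every node outside $\bar V$ has weight zero or degree two. All nodes of weight zero are bought at the start.

\paragraph*{Scales, tokens and hubs} A \emph{scale} is a number $r=2^j$ with $j\in\mathbb Z$. The algorithm places \emph{tokens} on pairs $(s,r)$, where $s$ is a terminal and $r$ is a scale. Such a token has size $r$, and it \emph{reaches} the nodes $v$ with $d(s,v)\le r$. A \emph{hub} is a pair $(h,\rho)$ consisting of a bought node $h$ and a \emph{rank} $\rho>0$. It \emph{covers} $(s,r)$ if
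\[
r\le\rho\qquad\text{and}\qquad d(s,h)\le6r .
\]
Tokens and hubs are never removed. Note that $d$ always refers to the weights in $G$, regardless of what has been bought.

\paragraph*{The instance of set cover} Each $v\in\bar V$ gives a set of cost $c_v$, namely
\[
S_v:=\{(s,r) : s\text{ a terminal},\ r\text{ a scale},\ d(s,v)\le r<c_v\le\tau r\}.
\]
The element $(s,r)$ has size $r$, and $X$ is the union of the sets. The scales below $c_v$ sum to at most $2c_v$, so~\eqref{eq:system} holds. We take $\lambda$ and $\alpha$ as in Section~\ref{sec:sc}, with $m=\bar n$. (If $\bar n=0$, there are no sets and we put $\alpha=0$.)

\begin{algorithm}[h!]
\caption{Serving a request $(s,t)$ with $D:=d_{G/A}(s,t)>0$}\label{alg:main}
\begin{algorithmic}[1]
\State Let $r$ be the scale with $12r<D\le24r$.
\If{$(s,r)$ and $(t,r)$ are both covered, by hubs at nodes $h$ and $h'$ respectively}
  \State Buy cheapest paths in $G/A$ from $h$ to $s$, from $s$ to $t$, and from $t$ to $h'$.\label{line:buy}
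\Else{} (say $(s,r)$ is not covered; otherwise swap $s$ and $t$)
  \State Rent a cheapest $s$--$t$ path in $G/A$, and place a token on $(s,r)$.\label{line:rent}
  \State If the terminals within distance $3r$ of $s$ hold at least $M$ tokens of size $r$, create hub $(s,r)$.\label{line:light}
  \State If $(s,r)\in X$, present it to the algorithm of Section~\ref{sec:sc}.
  \State For each newly selected set $S_v$, buy $v$ and create hub $(v,c_v)$.\label{line:heavy}
\EndIf
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness and running time} A request with $D=0$ is already connected in $G[A]$, and Algorithm~\ref{alg:main} connects every other request. The hub $(v,c_v)$ covers all of $S_v$. Hence only live elements are presented, and Theorem~\ref{thm:sc} applies. Each set has at most $\tau\lambda$ elements, and all computations are on rationals of length polynomial in the input read so far. So the algorithm runs in polynomial time.

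\subsection{The analysis}\label{sec:analysis}

Let $Y$ be the total size of all tokens. The first two claims bound the cost of the algorithm by $O(Y)$. The last two bound $Y$ in terms of the optimum.

\begin{claim}\label{claim:ranks}
The ranks of all hubs sum to at most $5Y/M$.
\end{claim}
\begin{proof}
By Theorem~\ref{thm:sc}(i), the hubs from Line~\ref{line:heavy} contribute at most $4Y/M$. Any two hubs of the same rank $r$ from Line~\ref{line:light} are more than $6r$ apart, since the earlier one did not cover the later one. Each has $M$ tokens of size $r$ within distance $3r$, and by the triangle inequality no token is counted for two of them. So these hubs contribute at most $Y/M$.
\end{proof}

\begin{claim}\label{claim:alg}
$\alg\le208\,Y$.
\end{claim}
\begin{proof}
Line~\ref{line:rent} costs at most $24Y$ in total, and Line~\ref{line:heavy} at most $4Y$ by Theorem~\ref{thm:sc}(i).

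For Line~\ref{line:buy}, give each component of $G[A]$ the largest rank of a hub in it, or zero if there is none. Let $\Pi$ be the sum of these values. Buying nodes does not increase $\Pi$, and creating a hub increases it by at most the rank of that hub. Consider an execution of Line~\ref{line:buy} at scale $r$. It costs at most $M(6r+24r+6r)=36Mr$. Beforehand, $h$ and $h'$ lie in different components, as otherwise $D\le d(s,h)+d(h',t)\le12r$. Both components have value at least $r$, and they are merged, so $\Pi$ drops by at least $r$. Since $\Pi$ starts at zero and is never negative, Claim~\ref{claim:ranks} bounds the total cost of this line by $36M\cdot5Y/M=180Y$.
\end{proof}

\begin{claim}\label{claim:sparse}
Fix a scale $r$. Each terminal holds at most $M$ tokens of size $r$. Each node $v$ with $c_v\le r$ or $v\notin\bar V$ is reached by at most $2M$ tokens of size $r$.
\end{claim}
\begin{proof}
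A group of terminals with pairwise distances at most $3r$ holds at most $M$ tokens of size $r$. Indeed, when the $M$-th one is placed, Line~\ref{line:light} creates a hub that covers the whole group at scale $r$. This gives the first statement.

Now consider the terminals $s$ with $d(s,v)\le r$. If $c_v\le r$, they form one such group. Otherwise $v\notin\bar V$ has positive weight, and hence degree two. Split the terminals according to the neighbour through which a cheapest path from $s$ enters $v$. Paths from the same part meet at that neighbour, so each of the two parts has pairwise distances at most $2r$.
\end{proof}

\begin{claim}\label{claim:opt}
Suppose that a feasible solution buys the nodes $A^*$, of weight $B:=c(A^*)$, and pays total rent $R$. Then
\[
Y\le2R+(2\alpha+4\lambda+2)\,MB .
\]
\end{claim}
\begin{proof}
Consider a token on $(s,r)$ and the request $(s,t)$ that produced it. The solution serves this request by a path from $s$ to $t$ of weight at least $d(s,t)\ge D>r$. Let $Q$ be the shortest initial segment of this path whose weight exceeds $r$. The token reaches every node of $Q$. We sort the tokens into three kinds.
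\begin{itemize}
\item \emph{Tokens with $c(Q\setminus A^*)\ge r/2$.} The solution pays rent at least $r/2$ for this request. Each request produces at most one token, so these tokens have total size at most $2R$.

\item \emph{Tokens with $r\le B/\tau$.} These scales sum to at most $2B/\tau$. By Claim~\ref{claim:sparse}, there are at most $\tau M$ tokens of each scale, so their total size is at most $2MB$.

\item \emph{All other tokens.} Here $c(Q\cap A^*)>r/2$, and so $B/\tau<r<2B$. At most $\lambda$ scales lie in this range. Let the token charge $\min\{c_v,r\}$ to every $v\in Q\cap A^*$, which is at least $r/2$ in total.

Fix $v\in A^*$ and a token $(s,r)$ that charges it. Note that $c_v\le B<\tau r$. If $v\in\bar V$ and $c_v>r$, then $(s,r)\in S_v$. Such charges sum to at most $\load(v)\le\alpha Mc_v$, by Theorem~\ref{thm:sc}(ii). By Claim~\ref{claim:sparse}, the remaining charges to $v$ come from at most $2M$ tokens per scale, so they sum to at most $2\lambda Mc_v$. Summing over $v\in A^*$, the tokens of this kind have total size at most $2(\alpha+2\lambda)MB$.
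\end{itemize}
Adding the three bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{claim:opt} to an optimal solution, so that $\opt=R+MB$. We have $\lambda=O(\log|T|)$ and $\alpha=O(\log|T|\log\bar n)$. Together with Claim~\ref{claim:alg}, this gives
\[
\alg\le416\,R+O(\log|T|\log\bar n)\cdot MB\le O(\log|T|\log\bar n)\cdot\opt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $T=V\times V$ and drop the condition $c_v\le\tau r$ from the definition of $S_v$. In place of the algorithm of Section~\ref{sec:sc}, keep only the numbers $\load(v)$, and select $S_v$ as soon as $\load(v)\ge\bar nMc_v$. The selected sets then cost at most $\sum_v\load(v)/(\bar nM)\le Y/M$. Also, $\load(v)\le\bar nMc_v+c_v\le2\bar nMc_v$. So both conclusions of Theorem~\ref{thm:sc} hold with $\alpha=2\bar n$, and the four claims use nothing else about the subroutine. The algorithm no longer depends on $\tau$. In Claim~\ref{claim:opt} we may therefore let $\tau\le2\ktild$ count only the terminals that actually arrive. The resulting ratio is $O(\alpha+\lambda)=O(\bar n+\log\ktild)$.
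\end{proof}

\end{document}
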